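\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Complete stable minimal surfaces in flat four-tori]
{Complete stable minimal surfaces in flat four-tori which are not holomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the Bernstein problem for stable minimal surfaces in a flat torus $T^4=\R^4/\Lambda$. An oriented stable minimal surface is known to be holomorphic, for some orthogonal complex structure, when it is a closed surface in $T^4$ and when it is a complete surface in $\R^4$. We show that the common generalization of these two theorems is false: every flat four-torus admits a complete, oriented, stable minimal immersion, with bounded curvature, which is not holomorphic. More precisely, a finitely generated group is the deck group of a stable covering of some closed, oriented, non-holomorphic minimal surface in $T^4$ if and only if it is not amenable. The examples are obtained by opening the nodes of a configuration of spheres, which reduces their stability to an inequality on a graph.
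\end{abstract}

\maketitle

\section{Introduction}
A minimal surface in a Riemannian manifold is \textit{stable} if the second variation of its area is non-negative for every compactly supported normal field. Throughout, surfaces are connected, oriented and immersed, and normal fields are defined on the domain of the immersion. In Euclidean space and in its quotients by lattices, the basic examples are the \textit{holomorphic} surfaces, that is, those which are complex curves for a constant orthogonal complex structure.

The Bernstein problem for stable surfaces asks whether there are any other complete examples. In $\R^3$ there are only planes, by the work of do Carmo and Peng \cite{CP}, Fischer-Colbrie and Schoen \cite{FCS}, and Pogorelov \cite{Po}. The proof in \cite{FCS} applies equally to flat three-tori, where every complete oriented stable minimal surface is totally geodesic. In dimension four, Micallef \cite{Mi1,Mi2} proved that stability implies holomorphicity for complete parabolic surfaces in $\R^4$ and for closed surfaces in a flat torus $T^4$. Very recently, the parabolicity hypothesis in $\R^4$ has been removed in \cite{R4}.

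In higher dimensions there are stable surfaces which are not holomorphic, both in tori (Arezzo and Micallef \cite{AM}) and in Euclidean spaces (Arezzo, Micallef and Pirola \cite{AMP}; see also \cite{R4}). Positive results there require further hypotheses, such as the stability of all finite coverings (Fraser and Schoen \cite{FS}, Li and Wang \cite{LW}). This leaves the case of complete surfaces in a flat four-torus. The three-dimensional theory and the theorems of \cite{Mi1,Mi2,R4} all suggest that stable ones should be holomorphic. To our knowledge, the question has remained open.

In this paper we answer it in the negative, for every flat four-torus (Corollary~\ref{maincor}). Our examples are infinite coverings of closed minimal surfaces, which are themselves unstable by Micallef's theorem. The main result, Theorem~\ref{main}, determines the deck groups for which this can happen: they are exactly the non-amenable ones. The influence of amenability on the spectrum of a covering goes back to Brooks \cite{Br}, and unstable surfaces with a stable covering are known in curved three-manifolds (see Schoen's example in \cite{MPR}). In a flat three-torus, however, they are ruled out by \cite{FCS}.

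For the proof, we view the energy as a function on Teichm\"uller space and express it through the period matrix, following Ejiri's approach to the Morse index (see \cite{ES}, and also \cite{EM}). We work near a nodal curve made of spheres, in the spirit of Traizet's method of opening nodes \cite{Tr}. There the Hessian of the energy is the sum of a non-negative term and of a much smaller indefinite term, whose coefficients can be prescribed. Proposition~\ref{realize} gives the resulting index estimate, uniformly over all finite coverings of the dual graph of the curve. In Proposition~\ref{discrete} we find a graph for which the sum of the two terms is positive, up to a subspace of fixed dimension, on every covering in a certain family with a spectral gap.

\section{Preliminaries}
Let $f:\Sigma\to T^4=\R^4/\Lambda$ be a minimal immersion. The second variation of area in the direction of a compactly supported normal field $s$ is
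\[
Q(s)=\int_\Sigma\left(|\nabla^\perp s|^2-|A_s|^2\right),
\]
where $A_s$ is the shape operator. The index of $f$ is the supremum of the dimensions of the spaces on which $Q$ is negative definite.

Denote by $(\,,)$ the complex bilinear extension of the Euclidean product to $\C^4$. Then $df=\re\omega$, where $\omega$ is a holomorphic $\C^4$-valued $1$-form without zeros and with $(\omega,\omega)=0$. Conversely, such a form defines a minimal immersion into $T^4$ whenever the periods of $\re\omega$ lie in $\Lambda$. If $f$ is holomorphic for an orthogonal complex structure $J$, then $\omega$ takes its values in an eigenspace of $J$. In that case any two periods of $\omega$ are orthogonal for $(\,,)$.

Suppose now that $\Sigma$ is closed, of genus $g\geq2$, and fix a canonical homology basis $a_i,b_i$. For each conformal structure and each $\phi\in\C^g$, let $\omega_\phi$ be the holomorphic form with $a$-periods $\phi$. Its $b$-periods are $\Omega\phi$, where the period matrix $\Omega$ is symmetric and $Y=\im\Omega$ satisfies
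\[
\int_\Sigma|\re\omega_\phi|^2=Y(\phi,\bar\phi).
\]
We use the same notation for $\phi\in\C^g\otimes\C^4$, summing over the four components. The matrix $\Omega$ is a holomorphic function on Teichm\"uller space. By Rauch's formula \cite{Ra}, the differential of $\Omega(\phi,\psi)$ is a universal non-zero multiple of the quadratic differential $(\omega_\phi,\omega_\psi)$.

Fix a conformal structure $\Sigma_0$, with period matrix $\Omega_0$, and a vector $\phi\in\C^g\otimes\C^4$. Let $\E$ be the function on Teichm\"uller space given by one half of the squared $L^2$ norm of the harmonic representative of the cohomology class which $\re\omega_\phi$ has on $\Sigma_0$. At another conformal structure this representative is $\re\omega_{\phi+iv}$, where $v$ is real and
\[
Yv=\re\left((\Omega-\Omega_0)\phi\right).
\]
Expanding $2\E=Y(\phi+iv,\bar\phi-iv)$ we obtain
\[
2\E=\left\|\re\left((\Omega-\Omega_0)\phi\right)\right\|_{Y^{-1}}^2+\im\Omega(\phi,\phi)-2\,\im\phi\cdot\re(\Omega_0\phi).
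\]
The last term is constant. Hence $\Sigma_0$ is a critical point of $\E$ exactly when $(\omega_\phi,\omega_\phi)=0$. In that case, in any holomorphic chart,
\begin{equation}\label{hess}
\Hess\E(u,u)=\left\|\re(\partial_u\Omega\,\phi)\right\|_{Y^{-1}}^2+\tfrac12\im\partial_u^2\Omega(\phi,\phi).
\end{equation}
We need only the easy half of the relation between this Hessian and $Q$.

\begin{lemma}\label{index}
If $f:\Sigma_0\to T^4$ is a minimal immersion with $df=\re\omega_\phi$, then the index of $f$ is at most the index of $\Hess\E$.
\end{lemma}
\begin{proof}
Let $S$ be a finite-dimensional space of smooth normal fields on which $Q$ is negative definite. For small $s\in S$, the conformal structure $c(s)$ induced by $f+s$ depends smoothly on $s$. The area of $f+s$ equals its energy with respect to $c(s)$, so it is at least $\E(c(s))$, with equality at $s=0$. Thus $Q(s)\geq\Hess\E(dc(s),dc(s))$. It follows that $dc$ maps $S$ injectively onto a space on which $\Hess\E$ is negative definite.
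\end{proof}

\section{An index estimate for surfaces with long necks}
Let $\Gamma$ be a finite connected trivalent graph without loops, with vertex set $V$ and edge set $E$. Each edge $e$ is oriented from a vertex $e^-$ to a vertex $e^+$, and for a function $X$ on $V$ we put $dX_e=X(e^+)-X(e^-)$. The two halves of an edge are denoted by $h$ and $\bar h$. Given a function $\phi$ on $E$, we set $\phi_h=\phi_e$ on the initial half of $e$ and $\phi_h=-\phi_e$ on the final half. We call $\phi$ a \textit{flow} if the three values $\phi_h$ at each vertex add up to zero. The annihilator of the flows consists of the functions $dX$. We write $\|\cdot\|$ for $\ell^2$ norms and $\|\cdot\|_\infty$ for supremum norms.

Fix three points of the Riemann sphere and M\"obius coordinates $\zeta_1,\zeta_2,\zeta_3$ vanishing at them, such that the discs $|\zeta_i|\leq2$ are disjoint. Take a copy of this sphere for each vertex $v$, assign its three coordinates to the half-edges at $v$, and let $P_v$ be the complement of the three discs $|\zeta_h|<1$. Given $\tau\in\C^E$ with $\im\tau_e>0$, put $t_e=e^{2\pi i\tau_e}$ and join these pieces by the necks
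\[
\zeta_h\zeta_{\bar h}=t_e,\qquad |t_e|\leq|\zeta_h|\leq1.
\]
The result is a closed Riemann surface $\Sigma_\tau(\Gamma)$ whose genus $g$ satisfies $3g-3=|E|$.

As $a$-cycles we take the necks corresponding to the edges outside a spanning tree. This identifies $\C^g$ with the space of flows, and $\omega_\phi$ has period $\phi_h$ on the circle $|\zeta_h|=1$. Observe also that every covering of $\Gamma$, finite or not, gives a covering of $\Sigma_\tau(\Gamma)$ by pulling back all the data.

On the neck at $h$ we have a Laurent expansion
\begin{equation}\label{laurent}
\omega_\phi=\Big(\phi_h+\sum_{n\geq1}\left(a_{h,n}\zeta_h^n+b_{h,n}\zeta_h^{-n}\right)\Big)\,dw,\qquad \zeta_h=e^{2\pi iw}.
\end{equation}
Let $\omega^v_\phi$ be the rational form on the sphere at $v$ which is holomorphic away from the marked points, has at most simple poles there, and has periods $\phi_h$. Denote by $(R\phi)_{h,n}$ the coefficients of positive order in its expansion, and put
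\[
k_e(\phi)=\left((R\phi)_{h,1},(R\phi)_{\bar h,1}\right).
\]
Expansions of the period matrix near a nodal curve are classical \cite{Fa,Ya}. We include a proof of the following one because we need constants which do not depend on the graph.

\begin{lemma}\label{plumb}
There are universal constants $\rho_0,C>0$ with the following property. If $\rho=\max|t_e|\leq\rho_0$, then the $\tau_e$ are local holomorphic coordinates on Teichm\"uller space, and for all $\C^4$-valued flows $\phi,\psi$ and all $u\in\C^E$,
\begin{gather}
\Big|\partial_u\Omega(\phi,\psi)-\sum_eu_e(\phi_e,\psi_e)\Big|\leq C\rho\,\|u\|\,\|\phi\|_\infty\|\psi\|,\label{est1}\\
\Big|\partial_u^2\Omega(\phi,\phi)+4\pi i\sum_et_ek_e(\phi)u_e^2\Big|\leq C\rho^2\|u\|^2\|\phi\|_\infty^2,\label{est2}\\
\|\psi\|^2\leq Y(\psi,\bar\psi)\leq C\max_e(\im\tau_e)\,\|\psi\|^2.\label{est3}
\end{gather}
\end{lemma}
\begin{proof}
A change of $\tau_e$ by $\delta$ is produced by the map
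\[
w\mapsto w+\delta\,\frac{\im w}{\im\tau_e}
\]
on the neck, whose Beltrami coefficient is constant. Therefore $\partial/\partial\tau_e$ pairs with a holomorphic quadratic differential $\Phi$ to give a universal multiple of the constant Laurent coefficient of $\Phi/dw^2$ on that neck.

To see that the $\tau_e$ are coordinates, we must show that $\Phi=0$ if all these coefficients vanish. Otherwise there is a sequence of graphs and of such differentials $\Phi\neq0$ with $\rho\to0$. Normalize so that $\max_v\sup_{P_v}|\Phi|=1$ in a fixed round metric, and choose a vertex where the maximum is attained. On the adjacent necks $\Phi/dw^2$ is uniformly bounded, by the maximum principle, and its coefficient of order $-n$ is $O(\rho^n)$. A subsequence then converges to a non-zero quadratic differential on the sphere with at most three simple poles, which is impossible.

Next, on the sphere at $v$, subtract from $\omega_\phi$ the terms of negative order in the three expansions \eqref{laurent}. What remains is $\omega_\phi^v$. Together with the relation $\zeta_h\zeta_{\bar h}=t_e$, this gives
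\[
a=R\phi+Nb,\qquad b=-Ta,\qquad (Ta)_{h,n}=t_e^na_{\bar h,n},
\]
where $N$ re-expands the polar part at one marked point around the other two. The operators $R$ and $N$ act separately at each vertex. By Cauchy's estimates on the discs of radius $2$, their entries are $O(2^{-n})$ and $O(2^{-n-l})$, where $n,l$ are the orders involved. They are thus bounded on $\ell^2$ and on $\ell^\infty$ by universal constants, while $T$ has norm at most $\rho$. For small $\rho$ we get
\[
a=(1+NT)^{-1}R\phi,\qquad \partial_ua=-(1+NT)^{-1}N(\partial_uT)a.
\]
Since $((\partial_uT)a)_{h,n}=2\pi i\,n\,u_et_e^na_{\bar h,n}$, it follows that
\begin{equation}\label{abounds}
\|a\|\leq C\|\phi\|,\quad \|a-R\phi\|_\infty\leq C\rho\|\phi\|_\infty,\quad \|\partial_ua\|\leq C\rho\|u\|\,\|\phi\|_\infty.
\end{equation}

By Rauch's formula, $\partial\Omega(\phi,\psi)/\partial\tau_e$ is the constant coefficient of $(\omega_\phi,\omega_\psi)/dw^2$. (The universal factor is $1$, as the case of a torus shows.) Writing $a'$ for the coefficients of $\omega_\psi$, this reads
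\begin{equation}\label{rauch}
\frac{\partial\Omega}{\partial\tau_e}(\phi,\psi)=(\phi_e,\psi_e)-\sum_{n\geq1}t_e^n\left((a_{h,n},a'_{\bar h,n})+(a_{\bar h,n},a'_{h,n})\right).
\end{equation}
Now \eqref{est1} follows from \eqref{abounds} and the Cauchy--Schwarz inequality. For \eqref{est2}, take $\psi=\phi$ and differentiate once more. The main term arises when the derivative falls on $t_e$ in the summand $n=1$, and the other terms are bounded by \eqref{abounds}.

Finally, the integral of $|\re\omega_\psi|^2$ over a neck is $\im\tau_e\,|\psi_e|^2$ plus a non-negative quantity not exceeding $\sum_n(|a'_{h,n}|^2+|a'_{\bar h,n}|^2)$. The pieces $P_v$ contribute at most $C(\|\psi\|^2+\|Ta'\|^2)$ in total. This gives \eqref{est3}, provided that $\rho_0\leq e^{-2\pi}$.
\end{proof}

Let us say that a $\C^4$-valued flow $\phi^0$ on a graph $\Gamma_0$ is \textit{admissible} if the following conditions hold.
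\begin{itemize}
\item[(a)] $(\phi^0_e,\phi^0_e)=0$ for every $e$, and at each vertex $v$ any two of the three vectors $\phi^0_h$ are linearly independent. Since their sum is zero, they span a plane $\Pi_v$ on which $(\,,)$ vanishes.
\item[(b)] The planes $\Pi_{e^-}$ and $\Pi_{e^+}$ are not orthogonal, for any edge $e$.
\item[(c)] If $u_e\phi^0_e=dX_e$ for all $e$, with $u_e\in\C$ and $X:V\to\C^4$, then $u=0$.
\end{itemize}
Let $\kappa$ be a complex function on the edges of $\Gamma_0$. On a finite connected covering $\Gamma$ of $\Gamma_0$ we pull back $\phi^0$ and $\kappa$, and for $u\in\C^{E(\Gamma)}$ we define
\[
D(u)=\min_{X:V(\Gamma)\to\R^4}\|\re(u\phi^0)-dX\|,\qquad q_\kappa(u)=\re\sum_e\kappa_eu_e^2.
\]

\begin{proposition}\label{realize}
Let $\phi^0$ be an admissible flow on $\Gamma_0$, and fix $\kappa$, numbers $M,\mu>0$ and a flat torus $T^4$. Then, for some $\tau$, there is a non-holomorphic minimal immersion $f:\Sigma_\tau(\Gamma_0)\to T^4$ with the following property. Whenever $\Gamma$ is a finite connected covering of $\Gamma_0$ and
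\begin{equation}\label{coercive}
MD(u)^2+q_\kappa(u)\geq\mu\|u\|^2
\end{equation}
holds on a subspace of $\C^{E(\Gamma)}$ of real codimension $\ell$, the induced immersion of $\Sigma_\tau(\Gamma)$ has index at most $\ell$.
\end{proposition}
\begin{proof}
We first check that $k_e=k_e(\phi^0)$ is not zero. A non-zero rational $1$-form with at most two simple poles has no zeros. Hence the values of a scalar flow $\psi$ at a vertex are determined by $\psi_h$ and $(R\psi)_{h,1}$, for any half-edge $h$ at that vertex. Consequently $\phi^0_h$ and $(R\phi^0)_{h,1}$ form a basis of $\Pi_v$. Since $\phi_e^0$ is orthogonal to both $\Pi_{e^-}$ and $\Pi_{e^+}$, condition (b) says that $k_e\neq0$.

Let $W_0$ be the real vector space $\{D=0\}$ for the graph $\Gamma_0$ itself. The determinant of $q_\kappa$ on $W_0$ is a polynomial in the variables $\kappa_e,\bar\kappa_e$, and this polynomial is not zero. Indeed, regard these variables as independent, and choose among the functionals $u_e,\bar u_e$ a basis of the complexified dual of $W_0$. Giving the value $1$ to the corresponding variables and $0$ to the others yields a non-degenerate form. Thus, after halving $\mu$ and moving $\kappa$ slightly, we may assume that $q_\kappa$ is non-degenerate on $W_0$ and that no $\kappa_e$ vanishes.

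By \eqref{rauch}, the condition $(\omega_\phi,\omega_\phi)=0$ on $\Sigma_\tau(\Gamma_0)$ is a system of equations, one for each edge, which is holomorphic in $\phi$ and the $t_e$ near $(\phi^0,0)$. It is satisfied at that point by (a). Its differential with respect to $\phi$ is $\psi\mapsto(2(\phi^0_e,\psi_e))_e$, which is onto by (c). The implicit function theorem therefore gives, for all small $t>0$, solutions with
\begin{equation}\label{choice}
t_e=-\frac{t\kappa_e}{2\pi k_e}+O(t^2),\qquad \phi=\phi^0+O(t).
\end{equation}

For any such solution and small $t$, the form $\omega_\phi$ has no zeros. On compact subsets of each punctured sphere it converges to $\omega^v_{\phi^0}$, which has no zeros by (a). On the rest of the necks, $\omega_\phi/dw=\phi_h+O(|\zeta_h|+|\zeta_{\bar h}|)$. Besides, by (b) some two periods $\phi_e,\phi_{e'}$ are not orthogonal.

Now pull back the solution to a finite connected covering $\Gamma$, and put $\mathcal Au=\re(\partial_u\Omega\,\phi)$. By \eqref{hess}, \eqref{est2} and \eqref{choice},
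\begin{equation}\label{hess2}
\Hess\E(u,u)=\|\mathcal Au\|^2_{Y^{-1}}+t\,q_\kappa(u)+O(t^2)\|u\|^2.
\end{equation}
By \eqref{est1}, the norm of $\mathcal Au$, as a functional on the $\R^4$-valued flows with their $\ell^2$ norm, is $D(u)+O(t)\|u\|$. Then \eqref{est3} gives
\begin{equation}\label{Abound}
\frac{c\,D(u)^2}{\log(1/t)}-Ct^2\|u\|^2\leq\|\mathcal Au\|^2_{Y^{-1}}\leq2D(u)^2+Ct^2\|u\|^2.
\end{equation}
All these constants are independent of $\Gamma$. As $c/\log(1/t)\geq tM$ for small $t$, we conclude that
\[
\Hess\E(u,u)\geq t\left(MD(u)^2+q_\kappa(u)\right)-Ct^2\|u\|^2.
\]
So, once $t$ is below a threshold independent of $\Gamma$, the Hessian is positive definite on every subspace where \eqref{coercive} holds.

It remains to put the periods in $\Lambda$. We claim that, for $\Gamma=\Gamma_0$ and small $t$, the Hessian is non-degenerate. Suppose that it has a unit null vector $u$ for a sequence $t\to0$. By \eqref{hess2} we have $\|\mathcal Au\|^2_{Y^{-1}}=O(t)$. By \eqref{Abound}, $D(u)\to0$, so a subsequence converges to a unit vector $u_0\in W_0$. For fixed $v\in W_0$ we have $\|\mathcal Av\|_{Y^{-1}}=O(t)$, and the polarized form of \eqref{hess2} gives $q_\kappa(u,v)=O(\sqrt t)$. Hence $u_0$ is a null vector of $q_\kappa$ on $W_0$, a contradiction.

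Fix such a small $t$. The critical point persists under small changes of the class $[\re\omega_\phi]\in H^1(\Sigma_\tau(\Gamma_0),\R^4)$. We may therefore arrange that this class has its periods in $\mathbb Q\Lambda$, while \eqref{choice} continues to hold. An integer multiple of $\re\omega_\phi$ is then the differential of a non-holomorphic minimal immersion into $T^4$. Multiplying $\phi$ by a positive constant does not change the index of the Hessian, and Lemma~\ref{index} ends the proof.
\end{proof}

\section{Graphs of squares and a discrete stability inequality}
Fix an integer $m\geq3$. Let $\X$ be a set with permutations $\pi_j$, $j\in\Z/m\Z$, where $\pi_0$ is the identity. We define a trivalent graph $\Gamma(\X)$ with vertices
\[
A^a_{j,x},\quad B^b_{j,x},\qquad a,b=\pm1,\quad j\in\Z/m\Z,\quad x\in\X.
\]
For each pair $(j,x)$, the four edges $A^a_{j,x}\to B^b_{j,x}$ form a square, and we call them its \textit{sides}. The other edges, called \textit{links}, are
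\[
A^+_{j+1,x}\to B^+_{j,x}\qquad\mbox{and}\qquad A^-_{j+1,\pi_{j+1}x}\to B^-_{j,\pi_jx}.
\]
When $\X$ is a point we obtain a ring $\Gamma_0$ of $m$ squares. It has $6m$ edges, so the associated surfaces have genus $2m+1$. In general $\Gamma(\X)$ is a covering of $\Gamma_0$, and it is connected if the $\pi_j$ act transitively.

In order to define a flow on $\Gamma_0$, consider the vectors
\[
\mathbf n(p,q)=\left(1-pq,\,-i(1+pq),\,p+q,\,-i(p-q)\right).
\]
They are affine in each variable separately, and they satisfy
\begin{equation}\label{nn}
(\mathbf n(p,q),\mathbf n(p',q'))=-2(p-p')(q-q').
\end{equation}
Identifying $\R^4$ with $\C^2$, for real $p,q$ and complex $u$ we also have
\begin{equation}\label{ren}
\re(u\,\mathbf n(p,q))=(u-pq\bar u,\ pu+q\bar u).
\end{equation}
Given $\eta,\varepsilon\in(0,1)$, put $\gamma_j=1+(m-j)\eta$ for $1\leq j\leq m$, and
\[
\phi^0_e=c_e\,\mathbf n(\varepsilon p_e,\varepsilon q_e),
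\]
where
\[
(c_e,p_e,q_e)=
\begin{cases}
\left(a/\gamma_j+b/\gamma_{j+1},\ b\gamma_{j+1},\ a\gamma_j\right)&\mbox{on the side }A_j^a\to B_j^b,\\[1mm]
\left(-2a/\gamma_j,\ a\gamma_j,\ a\gamma_j\right)&\mbox{on the link leaving }A_j^a.
\end{cases}
\]

\begin{lemma}\label{adm}
The function $\phi^0$ is an admissible flow on $\Gamma_0$.
\end{lemma}
\begin{proof}
The $\gamma_j$ are positive and distinct, so no $c_e$ vanishes. On the three edges at $A_j^a$ the value of $q_e$ is the same, the values of $p_e$ are distinct, and $\sum c_e=\sum c_ep_e=0$. The same is true at $B^b_j$ with the roles of $p$ and $q$ exchanged. Thus $\phi^0$ is a flow satisfying (a).

For an edge with vector proportional to $\mathbf n(p,q)$, the planes at its ends contain vectors $\mathbf n(p',q)$ and $\mathbf n(p,q')$ with $p'\neq p$ and $q'\neq q$. So (b) follows from \eqref{nn}.

Finally, assume that $u\phi^0=dX$. The four vectors on the sides of a square are linearly independent. Hence $u$ vanishes on the sides, and $X$ is constant on each square. The vectors on the two links between consecutive squares are independent as well, so $u$ vanishes on the links. This is (c).
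\end{proof}

For a function $y$ on $\X$, write $U_jy=y\circ\pi_j$. We say that a finite set $\X$ has \textit{gap} $\lambda>0$ if
\begin{equation}\label{gap}
\sum_j\|y-U_jy\|^2\geq\lambda\|y\|^2
\end{equation}
for every $y:\X\to\C$ with zero sum. This implies that $\Gamma(\X)$ is connected. A function on the vertices or on the edges of $\Gamma(\X)$ will be called \textit{balanced} if its sum over each fibre of $\Gamma(\X)\to\Gamma_0$ is zero. The balanced complex functions on the edges have real codimension $12m$.

\begin{proposition}\label{discrete}
Given $m$ and $\lambda$, one can choose $\eta$, $\varepsilon$, $\kappa$, $M$ and $\mu>0$ in such a way that \eqref{coercive} holds on $\Gamma(\X)$ for every finite set $\X$ with gap $\lambda$ and every balanced $u$.
\end{proposition}
\begin{proof}
We begin with the inequality which corresponds to the limit $\varepsilon\to0$. Let $z,y$ be balanced complex functions on the vertices, and put
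\[
r_e=dy_e-p_e\,dz_e-q_e\,\overline{dz_e}.
\]
We will choose $\eta$ and real numbers $\kappa'_e$, pulled back from $\Gamma_0$, such that
\begin{equation}\label{limit}
\re\sum_e\kappa'_e(dz_e)^2\geq c\|z\|^2-C\|r\|^2.
\end{equation}
In this proof, $c$ and $C$ stand for positive constants depending only on $m,\lambda,\eta$. The left-hand side will be a combination of the two forms
\begin{align*}
F_1(z)&=-\re\sum_{\mathrm{sides}}ab\,(dz_e)^2,\\
F_2(z)&=\re\sum_{\mathrm{sides}}(dz_e)^2-2\re\sum_{\mathrm{links}}(dz_e)^2.
\end{align*}

On each square, let $\delta_A=z(A^+)-z(A^-)$ and $\delta_B=z(B^+)-z(B^-)$. Summing over its four sides we find
\[
\sum ab\,r_e=2\left(\gamma_{j+1}\delta_A-\gamma_j\bar\delta_B\right),\qquad \sum ab\,(dz_e)^2=-2\delta_A\delta_B.
\]
Since
\[
2\gamma_j\gamma_{j+1}\re(\delta_A\delta_B)=\gamma_{j+1}^2|\delta_A|^2+\gamma_j^2|\delta_B|^2-|\gamma_{j+1}\delta_A-\gamma_j\bar\delta_B|^2,
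\]
it follows that
\begin{equation}\label{F1}
F_1(z)\geq c\left(\|\delta_A\|^2+\|\delta_B\|^2\right)-C\|r\|^2.
\end{equation}

Put $\mathcal R^2=\|r\|^2+\|\delta_A\|^2+\|\delta_B\|^2$, and let $\equiv$ mean equality up to an error of norm at most $C\mathcal R$. Define functions on $\X$, all with zero sum, by
\begin{gather*}
\alpha_j(x)=z(A^+_{j,x}),\qquad\beta_j(x)=z(B^+_{j,x}),\qquad\xi_j=\alpha_j+\bar\beta_j,\\
\nu_j(x)=\tfrac12\left(y(B^+_{j,x})+y(B^-_{j,x})\right).
\end{gather*}
The definition of $r$ on the sides gives
\[
y(B^b_j)\equiv\nu_j+b\gamma_{j+1}(\beta_j-\alpha_j),\qquad y(A^a_j)\equiv\nu_j-a\gamma_j(\bar\beta_j-\bar\alpha_j).
\]
Inserting these expressions in the definition of $r$ on the links, we get
\begin{align}
\nu_j-\gamma_{j+1}\xi_j&\equiv\nu_{j+1}-\gamma_{j+1}\xi_{j+1},\label{plus}\\
U_j(\nu_j+\gamma_{j+1}\xi_j)&\equiv U_{j+1}(\nu_{j+1}+\gamma_{j+1}\xi_{j+1}).\label{minus}
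\end{align}

We claim that $\xi\equiv0$ if $\eta$ is small. Let $d_j=(\gamma_{j+1}-\gamma_j)/\eta$, so that $d_0=m-1$ and $d_j=-1$ for $j\neq0$. Summing \eqref{plus} and \eqref{minus} over $j\in\Z/m\Z$ gives
\begin{equation}\label{sums}
\sum_jd_j\xi_j\equiv0,\qquad\sum_jd_jU_j\xi_j\equiv0.
\end{equation}
On the other hand, $|\gamma_j-1|\leq m\eta$. With $\nu^\pm=\nu_0\pm\xi_0$, the same two relations show that
\[
\nu_j-\xi_j\equiv\nu^-+O(\eta\|\xi\|),\qquad U_j(\nu_j+\xi_j)\equiv\nu^++O(\eta\|\xi\|),
\]
where the constants in the $O$ terms depend only on $m$. Therefore
\begin{equation}\label{xi}
2\xi_j\equiv U_j^{-1}\nu^+-\nu^-+O(\eta\|\xi\|).
\end{equation}
Let $\Delta=\sum_jd_jU_j=\sum_j(1-U_j)$. Substituting \eqref{xi} in \eqref{sums} and using $\sum d_j=0$, we obtain
\[
\Delta^*\nu^+\equiv O(\eta\|\xi\|),\qquad\Delta\nu^-\equiv O(\eta\|\xi\|).
\]
By \eqref{gap}, $\re\langle\Delta\nu,\nu\rangle\geq\frac\lambda2\|\nu\|^2$ whenever $\nu$ has zero sum, and the same holds for $\Delta^*$. This bounds $\nu^\pm$, and then \eqref{xi} yields
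\[
\|\xi\|\leq C\mathcal R+C'\eta\|\xi\|,
\]
with $C'$ depending only on $m$ and $\lambda$. We fix $\eta$ so that $C'\eta\leq1/2$, and the claim follows.

Let $z^0$ take the value $\alpha_j$ at both vertices $A^\pm_j$ and the value $-\bar\alpha_j$ at both vertices $B^\pm_j$. The claim shows that $z\equiv z^0$. Each square has four sides and meets four links, so the terms $\re\alpha_j^2$ cancel in $F_2(z^0)$. What remains is
\[
F_2(z^0)=2\sum_j\left(\|\alpha_j-\alpha_{j+1}\|^2+\|U_j\alpha_j-U_{j+1}\alpha_{j+1}\|^2\right).
\]
The right-hand side controls $\|\alpha_j-\alpha_0\|^2$ and $\|U_j\alpha_0-\alpha_0\|^2$ for all $j$. By \eqref{gap} it is at least $c\|z^0\|^2$. Consequently
\begin{equation}\label{F2}
F_2(z)\geq c\|z\|^2-C\mathcal R^2.
\end{equation}
By \eqref{F1} and \eqref{F2}, the form $F_1+\theta F_2$ satisfies \eqref{limit} for a sufficiently small $\theta>0$.

Finally, put $\kappa_e=\kappa'_ec_e^2$. Given a balanced $u$, write $v_e=c_eu_e$, and let $X=(z,\varepsilon y)$ attain the minimum which defines $D(u)$. We may take $X$ balanced, because balanced functions are orthogonal to those pulled back from $\Gamma_0$ and $d$ preserves both classes. From \eqref{ren},
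\[
\|v-dz\|\leq D(u)+C\varepsilon^2\|v\|,\qquad\|r\|\leq\varepsilon^{-1}D(u)+C\|v-dz\|.
\]
Since $\|dz\|\leq C\|z\|$, inequality \eqref{limit} gives
\begin{align*}
q_\kappa(u)=\re\sum_e\kappa'_ev_e^2&\geq c\|v\|^2-C\|v-dz\|^2-C\|r\|^2\\
&\geq(c-C\varepsilon^4)\|v\|^2-C\varepsilon^{-2}D(u)^2.
\end{align*}
For a small fixed $\varepsilon$ this is \eqref{coercive}.
\end{proof}

\section{Stable coverings and the Bernstein problem}
We can now state our main result.

\begin{theorem}\label{main}
Let $T^4$ be a flat four-torus and let $G$ be a finitely generated group. The following conditions are equivalent.
\begin{itemize}
\item[(i)] There is a closed, oriented, non-holomorphic minimal surface immersed in $T^4$ which has a stable Galois covering with deck group $G$.
\item[(ii)] The group $G$ is not amenable.
\end{itemize}
If they hold and $G$ is generated by $k$ elements, the closed surface can be taken of genus $2k+7$.
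\end{theorem}

A covering of a closed surface is complete and has bounded curvature. Taking for $G$ a free group of rank two, we obtain the answer to the Bernstein problem.

\begin{corollary}\label{maincor}
Every flat four-torus admits a complete, oriented, stable minimal immersion, with bounded second fundamental form, which is not holomorphic for any constant orthogonal complex structure.
\end{corollary}

The dimension in Corollary~\ref{maincor} is the lowest possible, by \cite{FCS}. The surface cannot be compact, by \cite{Mi1,Mi2}, and the torus cannot be replaced by $\R^4$, by \cite{R4}.

The proof of Theorem~\ref{main} uses two standard spectral facts. The first is Kesten's theorem \cite{Ke}: if $\sigma_1,\dots,\sigma_k$ generate a non-amenable group $G$, then there is $\lambda_0>0$ such that
\begin{equation}\label{kesten}
\sum_{j=1}^k\sum_{x\in G}|y(x)-y(x\sigma_j)|^2\geq\lambda_0\|y\|^2
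\end{equation}
for every finitely supported function $y$. The second is that the groups $\mathrm{SL}_2(\mathbb F_p)$, with right multiplication by the two elementary matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, satisfy \eqref{gap} with a constant independent of the prime $p$ \cite[Section 4.4]{Lu}. Together they let us work with finite coverings only. In what follows $m=k+3$, and $\sigma_0$, $\sigma_{k+1}$, $\sigma_{k+2}$ all denote the identity of $G$.

\begin{lemma}\label{complete}
If $G$ is not amenable, there is $\lambda>0$ with the following property. Every finite subset $F\subset G$ is contained in a finite set $\X$ with gap $\lambda$, whose permutations satisfy $\pi_jx=x\sigma_j$ whenever $x$ and $x\sigma_j$ belong to $F$.
\end{lemma}
\begin{proof}
Let $\X$ be the disjoint union of $F$ and a group $H=\mathrm{SL}_2(\mathbb F_p)$ with $|H|\geq|F|$. Let $\pi_{k+1}$ and $\pi_{k+2}$ act trivially on $F$ and by the elementary matrices on $H$.

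For $1\leq j\leq k$, right multiplication by $\sigma_j$ splits $F$ into cycles and maximal strings $x,x\sigma_j,\dots,x\sigma_j^l$. Assign distinct points of $H$ to the strings, and close each string into a cycle through its point. Let $\pi_j$ be the permutation with all these cycles which fixes the rest of $H$.

Given $y:\X\to\C$, let $\mathcal D$ be the left-hand side of \eqref{gap}. Subtract a constant from $y$ so that its sum over $H$ is zero. Then $\|y|_H\|^2\leq C\mathcal D$ with $C$ universal. Now apply \eqref{kesten} to $y|_F$, extended by zero. The only non-zero terms which do not already appear in $\mathcal D$ are those of the form $|y(x)|^2$, with $x$ an end of a string. If $x'\in H$ is the point assigned to that string, then
\[
|y(x)|^2\leq2|y(x)-y(x')|^2+2|y(x')|^2.
\]
Hence $\lambda_0\|y|_F\|^2\leq2\mathcal D+4k\|y|_H\|^2$. So $\|y\|^2\leq\mathcal D/\lambda$ with $\lambda$ independent of $F$. This proves \eqref{gap}, since a function with zero sum on $\X$ has the least norm among those which differ from it by a constant.
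\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $G$ is amenable, and let $\widetilde\Sigma\to\Sigma$ be a Galois covering with group $G$ of a closed, oriented, non-holomorphic minimal surface. Micallef's theorem \cite{Mi1,Mi2} states that a closed oriented stable minimal surface in a flat four-torus is holomorphic. Thus there is a normal field $s$ on $\Sigma$ with $Q(s)<0$. Denote its lift by $\tilde s$.

Choose a smooth compactly supported function on $\widetilde\Sigma$ whose translates by $G$ add up to $1$. For a finite set $F\subset G$, let $\chi_F$ be the sum of its translates by the elements of $F$. As $F$ runs through a F\o lner sequence, $\chi_F$ equals $1$ on $|F|+o(|F|)$ fundamental domains. It vanishes on all but $o(|F|)$ of the others, and it is uniformly bounded in $C^1$. Therefore
\[
Q(\chi_F\tilde s)=|F|\,Q(s)+o(|F|),
\]
and $\widetilde\Sigma$ is unstable. This shows that (i) implies (ii).

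Suppose now that $G$ is not amenable. Take $\lambda$ from Lemma~\ref{complete}, and then $\eta,\varepsilon,\kappa,M,\mu$ from Proposition~\ref{discrete}. By Lemma~\ref{adm} and Proposition~\ref{realize}, there is a non-holomorphic minimal immersion $f:\Sigma_\tau(\Gamma_0)\to T^4$, of genus $2m+1=2k+7$, such that
\begin{equation}\label{bound}
\mathrm{index}\ \Sigma_\tau(\Gamma(\X))\leq12m
\end{equation}
for every finite set $\X$ with gap $\lambda$.

Consider the set $G$ with the permutations $\pi_jx=x\sigma_j$. The graph $\Gamma(G)$ is connected, and $G$ acts on it freely by left multiplication, with quotient $\Gamma_0$. Thus $\widetilde\Sigma=\Sigma_\tau(\Gamma(G))$ is a Galois covering of $\Sigma_\tau(\Gamma_0)$ with deck group $G$.

Assume that $\widetilde\Sigma$ carries a compactly supported normal field with $Q<0$. Since $G$ is infinite, this field has $12m+1$ translates with pairwise disjoint supports. These supports lie in the interior of the part of $\widetilde\Sigma$ built from some finite subgraph of $\Gamma(G)$. If $F\subset G$ is large enough and $\X$ is given by Lemma~\ref{complete}, that subgraph embeds in $\Gamma(\X)$ compatibly with the projections to $\Gamma_0$. The corresponding parts of the two surfaces are then identified, together with their immersions into $T^4$. We thus obtain $12m+1$ normal fields on $\Sigma_\tau(\Gamma(\X))$ with disjoint supports and negative second variation. This contradicts \eqref{bound}, so $\widetilde\Sigma$ is stable.
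\end{proof}

\begin{remark}
The surfaces $\widetilde\Sigma$ have infinite genus and exponential area growth. They do not lift to $\R^4$, in agreement with \cite{R4}. Indeed, every neck contains a closed curve whose period is a non-zero multiple of $\re\phi_e$, and $\re\phi_e\neq0$ because $\phi_e$ is close to the non-zero null vector $\phi^0_e$. Corollary~\ref{maincor} shows that the theorem of \cite{R4} cannot be deduced from completeness, stability and the Gauss map alone. Unlike in dimension three, the vanishing of the periods has to be used.
\end{remark}

\end{document}
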